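# Exact universal equation of state of a heavy unitary Bose polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant interactions erase most microscopic details from a quantum gas, but for bosons one length survives: the Efimov three-body parameter. Variational calculations with up to three excitations have suggested that this length and the density alone fix the energy of a unitary impurity in a Bose-Einstein condensate. Here we prove this universality for an ideal condensate and an asymptotically heavy, mobile impurity, with no limit on the number of excitations. Matching upper and lower bounds give the universal function in closed form, $E=-E_*(1+4W)e^{4W/3}$, where $W$ is the Lambert function of $\frac32\sqrt{n/n_*}$. Both $E_*$ and $n_*$ follow from the trimer energy. In particular, the deepest clusters are bound more strongly than the trimer by the factor $\frac{3}{16\pi}e^{1-\pi/2}e^{\pi/s_0}$, where $e^{\pi/s_0}$ is the Efimov scaling factor. In the same limit, any ansatz with a fixed number of excitations captures a vanishing fraction of the energy.

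## I. Introduction

A gas with infinite scattering length has no two-body length scale. For bosons, the Efimov effect supplies a new one, set by the size of the deepest trimer [1]. Whether larger clusters and the many-body state need further parameters is a basic question about unitary Bose systems. The Bose polaron, a single impurity in a condensate [2], is the simplest setting in which to ask it.

Yoshida, Endo, Levinsen and Parish [3] argued that the polaron energy is a universal function of the density $n$ and the three-body parameter. Their evidence was numerical. At equal masses, two models truncated at three excitations agreed with each other and with Monte Carlo data [4]. They expected the same for heavy impurities. Blume [5] then studied clusters of up to six particles, and asked whether further excitations or unequal masses change the equation of state.

Other approaches have addressed different regimes. Gaussian states describe cooperative Efimov binding around light impurities, but give only upper bounds [6]. Work on heavy impurities has concentrated on a fixed impurity, which has no Efimov effect [7], or on classical fields [8]. To our knowledge, the universal function has not been obtained without truncation at any mass ratio.

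In this paper we determine it when the impurity is heavy but still recoils. We prove model independence by bounding the energy from both sides, uniformly in the number of bosons.

Several ingredients have precedents. The three-body coupling of a fixed resonant impurity runs logarithmically [7,9], and recoil produces three-body logarithms in perturbation theory [10]. The resulting effective potential has the Coleman-Weinberg form [11]. Our treatment of the two fastest bosons adapts Dyson's replacement of a hard interaction by a soft one [12].

## II. Model and variational problem

We use the two-channel Hamiltonian of Ref. [3] with vanishing boson-boson interaction, the condensate mode replaced by $\sqrt n$, and zero total momentum. The bosons have mass $m$ and the impurity has mass $m_I$. We define

$$\kappa=\frac{m}{m+m_I}=\sin\theta ,$$

and set $\hbar=2m_r=1$, with $m_r$ the reduced mass.

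Let $K=\{\mathbf k_i\}$ be the momenta of the excited bosons, with $S=\sum k_i^2$ and $\mathbf P=\sum\mathbf k_i$. We write the open- and closed-channel amplitudes as

$$\alpha_K=F(K)\prod_i\frac{\sqrt{4\pi}}{k_i^2},\qquad g\gamma_K=-\sqrt{4\pi}\,G(K)\prod_i\frac{\sqrt{4\pi}}{k_i^2},$$

where $g$ is the interchannel coupling and $F,G$ are real. The corresponding measure is

$$d\nu=\frac{d^3k}{2\pi^2k^4},\qquad \int_K=\sum_N\frac1{N!}\int\prod_{i=1}^N d\nu(\mathbf k_i).$$

The open-channel kinetic energy is $S+\kappa(P^2-S)$. Its first term, the coupling and the bare detuning form a square:

$$\mathcal D=\int_K\sum_i k_i^2\,\big|F(K)-G(K\setminus\mathbf k_i)\big|^2. \tag{1}$$

With $h=\sqrt{4\pi n}$ and scattering length $a$, the energy functional is

$$\mathcal E=\mathcal D+\int_K\Big[\kappa(P^2-S)F^2+(\mathcal R-a^{-1})G^2-2hFG\Big]. \tag{2}$$

Angular integrals are done first. The norm is $\int_K(F^2+RG^2)$, where $R=4\pi/g^2=|r_0|/2$.

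The regulator $\mathcal R$ defines the model:

- **$r_0$-model.** Here $\mathcal R=R(1-\kappa)(S+\kappa P^2)$, and we put $\Lambda=1/R$.
- **$\Lambda$-models.** Here $R=0$ and $\mathcal R=\sum_ik_if(k_i/\Lambda)$. The function $f$ is nondecreasing, with $0\le f(y)\le y$ for $y\le1$ and $f\ge1$ for $y>1$. The sharp cutoff of Ref. [3] has $f=0$ below 1 and $f=\infty$ above.

The polaron energy $E(n)$ is the infimum of $\mathcal E$ at unit norm and $1/a=0$, over any number of excitations. Thus $E(0)$ is the infimum of all cluster energies.

All limits refer to $\kappa\to0$. We write $\ell=\ln(1/\kappa)$, and $\tilde O$ hides powers of $\ell$. The letters $C$ and $\zeta$ denote positive constants that may change from line to line.

## III. The Efimov trimer and an intermediate scale

The deepest trimer has energy $-k_T^2$ and a nonnegative closed-channel amplitude $G=\varphi(k)$. It satisfies

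$$\rho(k)\varphi(k)+\int d\nu(\mathbf q)\,q^2\,[\varphi(k)-F_T]=0,\qquad 
F_T=\frac{k^2\varphi(q)+q^2\varphi(k)}{k^2+q^2+2\kappa\,\mathbf k\cdot\mathbf q+k_T^2}. \tag{3}$$

In the two types of model, $\rho=R[(1-\kappa^2)k^2+k_T^2]$ and $\rho=kf(k/\Lambda)$, respectively. We take $k_T$ as the three-body parameter. It is equivalent to the threshold scattering length $a_-$, since in Efimov theory $k_T|a_-|$ depends only on the mass ratio [1].

The Efimov exponent obeys $s_0\cosh(\pi s_0/2)\sin2\theta=2\sinh(s_0\theta)$, so that

$$s_0^2=\frac{16\kappa^2}{3\pi^2}\,[1+O(\kappa^2)].$$

Define

$$q_0=\frac{k_T}{2\cos\theta}\,e^{\pi/2s_0}.$$

Appendix A shows that $q_0\le e^{-\zeta/\kappa}\Lambda$. With a suitable normalization, it also gives $\varphi\le1+e^{-\zeta/\kappa}$ everywhere, and

$$\varphi(k)=\cos\!\Big(s_0\ln\frac{k}{q_0}\Big)+O(e^{-\zeta/\kappa})\qquad\text{for }|\ln(k/q_0)|\le\zeta/\kappa. \tag{4}$$

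The scale $q_0$ is therefore exponentially far from both $k_T$ and $\Lambda$.

For a cutoff $M$ with $\ln(M/q_0)=\tilde O(1)$, the part of the trimer with all boson momenta above $M$ contributes the energy

$$\mathcal U(M)=\frac{4\kappa^2}{3\pi}\ln\frac{M}{q_1}+\tilde O(\kappa^3),\qquad q_1=q_0\,e^{1/2-\gamma_1}. \tag{5}$$

Here $\gamma_1=\pi^{-1}\int_0^\infty u\,\mathrm{sech}\,u\,du$, a constant that cancels in the final result. The quantity $\mathcal U$ acts as a three-body coupling. It changes sign near $q_0$, and this selects the scale of the many-body state.

## IV. Polaron energy at unitarity

### A. Effective potential

We first identify the energy of a large boson cloud. The bounds in Sec. IV B show that this expression is asymptotically exact.

For a fixed impurity, the amplitudes $F=\lambda^{N/2}$ and $G=\lambda^{(N+1)/2}$ on $N$ bosons give $\mathcal D=0$ for every $\lambda$. They describe a coherent cloud of density $\lambda/4\pi r^2$. Recoil lifts this degeneracy by coupling the $p$-wave fluctuations of the cloud.

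For modes with $c<k<M$, the zero-point energy is

$$\frac3{2\pi}\int_0^\infty[\ln(1+\Pi)-\Pi]\,d\omega,\qquad \Pi(\omega)=\frac43\kappa\lambda\int d\nu\,\frac{k^4}{k^4+\omega^2}. \tag{6}$$

Its second-order part is a pair attraction $-\frac43\kappa^2v(k,q)$, where

$$v(k,q)=\frac{k^2q^2}{k^2+q^2}.$$

Pairs whose smaller momentum lies between $c$ and $M$ contribute $-(4\kappa^2\lambda^2/3\pi)\ln(M/c)$. Adding $\lambda^2\mathcal U(M)$ removes $M$ and leaves

$$\frac{4\kappa^2\lambda^2}{3\pi}\ln\frac{c}{q_1}+Y_c,\qquad Y_c=\frac3{2\pi}\int_0^\infty\chi(\Pi_c)\,d\omega. \tag{7}$$

Here $\Pi_c$ includes all $k>c$, and $\chi(x)=\ln(1+x)-x+x^2/2$ is positive and increasing for $x>0$.

To evaluate $Y_c$, put $b=2\sqrt2\,\kappa\lambda/3$. Then

$$\Pi_c=\frac{b}{\sqrt\omega}\,\mathrm{Prob}\big(y>c/\sqrt\omega\big),$$

where $y>0$ has density $(2\sqrt2/\pi)\,y^2/(1+y^4)$. Subtract $\Pi_c^2/2$ from $\chi$ on $\omega<b^2$. As $c/b\to0$, the remaining integral tends to $-b^2/2$ by dominated convergence. The subtracted term gives

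$$b^2\big[\ln(b/c)+\mathbb E\ln\min(y,y')+o(1)\big],$$

with $y'$ an independent copy of $y$.

The moments are $\mathbb E\,y^s=\sin(3\pi/4)/\sin[\pi(3+s)/4]$. They imply that $\mathbb E\ln y=\pi/4$ and that $u=\ln(y/y')$ has density $\pi^{-1}\mathrm{sech}\,u$. Hence $\mathbb E\ln\min(y,y')=\pi/4-\gamma_1$, and Eq. (7) tends to

$$V(\lambda)=\frac{3b^2}{2\pi}\Big(\ln\frac b\mu-\frac12\Big),\qquad \mu=\tfrac12\,e^{1/2-\pi/4}\,e^{\pi/2s_0}\,k_T. \tag{8}$$

In $\mu$ we have replaced $\cos\theta$ by its limit 1.

### B. Universal equation of state

Define

$$E_*=\frac{3\mu^2}{4\pi},\qquad n_*=\frac{3\kappa\mu^3}{\sqrt2\,\pi^3}.$$

Our main result is the following. *In every model of Sec. II, as $\kappa\to0$ with $n/n_*$ bounded,*

$$\boxed{\;\frac{E(n)}{E_*}=-(1+4W)\,e^{4W/3}+o(1),\qquad We^W=\frac32\sqrt{\frac{n}{n_*}}\;} \tag{9}$$

The proof rests on two bounds. For $\lambda$ of order $q_0/\kappa$ and $1/a=O(\kappa q_0)$, Appendix D constructs a normalized state with

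$$\mathcal E\le V(\lambda)-\lambda/a-2h\sqrt\lambda+o(q_0^2). \tag{10}$$

For $n=0$ and $1/a=\alpha=O(\kappa q_0)$, Appendices B and C show that every state obeys

$$\mathcal E\ge\Big\{\min_{\lambda\ge0}\,[V(\lambda)-\alpha\lambda]-o(q_0^2)\Big\}\int_KF^2. \tag{11}$$

Let $\lambda_n$ minimize $V-2h\sqrt\lambda$, and put $t=\sqrt{\lambda_n}$. The inequality

$$-2hFG\ge-htF^2-(h/t)G^2 \tag{12}$$

reduces the finite-density problem to Eq. (11) with $\alpha=h/t=V'(\lambda_n)$.

In terms of $z=b/\mu$, we have $V=E_*z^2(2\ln z-1)$. This function lies above its tangent at any $z\ge e^{-1/2}$, and the minimizer has $z\ge1$. The minimum in Eq. (11) is therefore attained at $\lambda_n$. The resulting bound is negative, so $\int F^2$ may be replaced by the full norm. It then coincides with Eq. (10):

$$\frac{E(n)}{E_*}=\min_z\Big[z^2(2\ln z-1)-8\sqrt{zn/n_*}\Big]+o(1).$$

The minimum occurs at $z^3\ln^2z=n/n_*$ with $z\ge1$, that is, at $z=e^{2W/3}$. Its value is $-z^2(1+6\ln z)$, which proves Eq. (9).

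### C. Low-density and many-body regimes

At $n=0$, Eq. (9) fixes the energy at which the clusters saturate:

$$\frac{E(0)}{E_{\rm trimer}}=\frac{3}{16\pi}\,e^{1-\pi/2}\,e^{\pi/s_0}\,[1+o(1)]. \tag{13}$$

The deepest clusters are thus exponentially deeper than the trimer, yet exponentially shallow on the scale $\Lambda^2$. No four-body or higher parameter enters.

For $n\ll n_*$, the scaling function gives $-E_*(1+8\sqrt{n/n_*})$. For $n\gg n_*$, its magnitude grows as $n^{2/3}/\ln^{1/3}(n/n_*)$. The crossover occurs at $n^{1/3}/k_T\sim\kappa^{1/3}e^{\pi/2s_0}$. The three-body parameter therefore matters even when the trimer is far larger than the interparticle spacing, as was seen numerically at equal masses [3].

## V. Characterization of the polaron

### A. Number of excitations

Suppose that at most $A/\kappa$ excitations are allowed, for any fixed $A$. Appendix C shows that the brace in Eq. (11) can then be replaced by $-o(q_0^2)$.

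Apply Eq. (12) with $t^2=\eta q_0/\kappa$, and let $\eta\to0$ after $\kappa\to0$. The truncated energy is $o(E_*)$. Capturing any finite fraction of the binding energy thus requires many more than $m_I/m$ bosons. In particular, the size of the deepest cluster cannot stay bounded as the impurity becomes heavier.

### B. Contact

The argument of Sec. IV B also applies when $|1/a|$ is a small multiple of $\kappa q_0$, since the minimizer then remains above $z=e^{-1/2}$. The energy is concave in $1/a$, so its one-sided derivatives converge to the derivative of the limit. The contact is therefore universal too:

$$\mathcal C=-4\pi\frac{\partial E}{\partial a^{-1}}=\frac{3\sqrt2\,\pi\mu}{\kappa}\,e^{2W/3}\,[1+o(1)].$$

## VI. Conclusions and outlook

For a heavy impurity in an ideal condensate, we have shown that one three-body parameter fixes the unitary ground-state energy with all excitations included. Equation (9) gives the function, and Eq. (13) gives the saturation energy of the clusters.

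These results are asymptotic in the mass ratio, and we have not bounded the rate of convergence. They do not prove universality at equal masses. Extrapolated there, Eq. (13) gives about 67, while the computed ratios for three and four bosons are 9.35 [3] and 25.1 [5]. Calculations for larger clusters could test this uncontrolled estimate. The corrections in $\kappa$ and the effect of boson-boson interactions remain to be determined.

## Appendix A: Trimer wave function

### 1. Universal window

Following Ref. [13], set $k\cos\theta=k_T\sinh x$ and $\varphi=\psi\tanh x$, and extend $\psi$ to an odd function. Equation (3) becomes

$$(1+\mathcal V)\psi=\mathcal K*\psi,\qquad \mathcal K(x)=\frac1{\pi\sin2\theta}\ln\frac{\cosh x+\kappa}{\cosh x-\kappa},$$

where $\mathcal V=\rho/(k_T\cosh x)$ and

$$\hat{\mathcal K}(s)=\frac{2\sinh\theta s}{s\sin2\theta\,\cosh(\pi s/2)}.$$

Each model has a wall position $X$, corresponding to $k\sim\Lambda$. Inside it $\mathcal V\le Ce^{|x|-X}$, and beyond it $\mathcal V\ge1/2$. The bound state $\psi$ is bounded and decays at infinity.

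Iterate $|\psi|\le(1+\mathcal V)^{-1}\mathcal K*|\psi|$ about $\zeta^2/\kappa^2$ times, viewing $\mathcal K/\hat{\mathcal K}(0)$ as the step distribution of a random walk. Since $\hat{\mathcal K}(0)=1+O(\kappa^2)$, the total growth is at most $e^{C\zeta^2}$. A walk starting at $x>X-\zeta/\kappa$ ends beyond the wall with probability at least $1/5$, by the central limit theorem. There it acquires a factor at most $2/3$. For small $\zeta$, the maximum of $\psi$ must therefore lie at $x\le X-\zeta/\kappa$.

Next write

$$\frac1{1-\hat{\mathcal K}}=1+\frac{Z}{s^2-s_0^2}+\hat r(s).$$

For small $\kappa$, the only zeros of $1-\hat{\mathcal K}$ in $|\mathrm{Im}\,s|\le1/2$ are $\pm s_0$. Hence $Z=O(1)$ and $|r(x)|\le Ce^{-|x|/2}$.

Put $\sigma=\mathcal K*\psi-\psi$, so that $|\sigma|\le C\|\psi\|_\infty\min(1,e^{|x|-X})$. The odd function $\psi_1=\psi+\sigma+r*\sigma$ solves $\psi_1''+s_0^2\psi_1=Z\sigma$. Integrating from the origin gives

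$$\psi(x)=B\sin s_0x+O\big(\|\psi\|_\infty e^{-(X-x)/2}\big),\qquad0\le x\le X.$$

The error is exponentially small up to a distance $\zeta/2\kappa$ beyond the maximum of $\psi$. The sine must therefore peak inside this range, and $\|\psi\|_\infty=B[1+O(e^{-\zeta/\kappa})]$. Choosing $B=1$ proves Eq. (4) and the bounds preceding it.

### 2. Three-body coupling

For $k>M$, define

$$w_M(k)=\int_{q<M}d\nu\,q^2\,[F_T/\varphi(k)-1].$$

Equation (4) gives

$$\varphi w_M=d_kM(1-\varphi)+\tilde O(\kappa^2M),\qquad 1/\pi\le d_k\le2/\pi. \tag{A1}$$

Multiplying Eq. (3) by $\varphi$ and integrating shows that $\mathcal U(M)=\int_{k>M}d\nu\,\varphi^2w_M$, up to exponentially small terms. By Eq. (A1), momenta $k>M/\kappa$ contribute $\tilde O(\kappa^3)$.

In the remaining range, $w_M=\tilde O(\kappa^2M)$. Expanding to order $\kappa^2$ gives, up to $\tilde O(\kappa^3)$,

$$\mathcal U=\int_{M<k<M/\kappa}d\nu\,w_M=\frac4{\pi^2}\iint_{q<M<k}\frac{dk\,dq}{k^2+q^2}\Big[s_0^2\ln\frac kq\,\ln\frac{\sqrt{kq}}{q_0}+\frac{4\kappa^2}3\frac{q^2}{k^2+q^2}\Big].$$

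Put $u=\ln(k/q)$ and integrate $\ln(\sqrt{kq}/M)$ over $(-u/2,u/2)$:

$$\mathcal U=\frac{2s_0^2}{\pi^2}\ln\frac M{q_0}\int_0^\infty\frac{u^2du}{\cosh u}+\frac{4\kappa^2}{3\pi^2}\int_0^\infty\frac{u(1-\tanh u)}{\cosh u}\,du.$$

The integrals equal $\pi^3/8$ and $\pi\gamma_1-\pi/2$. This proves Eq. (5).

## Appendix B: A bound on the recoil energy

Fix the moduli $k_1,\dots,k_N$. Let $Q_i$ project out the $s$-wave of boson $i$, and write $v_{ij}=v(k_i,k_j)$. For any vector $\mathbf p$ and any small $\delta\ge\kappa$, we show that

$$(1-\delta)\sum_ik_i^2Q_i+\kappa\Big(\big|\mathbf p+\textstyle\sum_i\mathbf k_i\big|^2-\sum_ik_i^2\Big)\ \ge\ -(1+C\delta)\frac43\kappa^2\sum_{i<j}v_{ij}+(1-C\delta)Y. \tag{B1}$$

Here $Y\ge0$ depends only on the moduli. For every subset $I$ of the bosons, it satisfies

$$Y\ge\frac3{2\pi}\int_0^\infty\chi(\Pi_I)\,d\omega-\frac{\kappa^2}3\sum_{i\in I}k_i^2,\qquad \Pi_I=\frac43\kappa\sum_{i\in I}\frac{k_i^4}{k_i^4+\omega^2}. \tag{B2}$$

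For one boson and any vector $\mathbf y$,

$$Q+\hat{\mathbf k}\cdot\mathbf y+y^2/3\ge0. \tag{B3}$$

Since $1-Q$ has rank one, this holds if the angular mean of $(1+y^2/3+\hat{\mathbf k}\cdot\mathbf y)^{-1}$ is at most 1. That condition is the elementary inequality $y\coth y\le1+y^2/3$.

Now let $U$ be a matrix with positive diagonal and $U^TU=1+\frac43\kappa\mathbf 1\mathbf 1^T$. Completing the square gives constant vectors $\mathbf z_i$ such that

$$\tfrac34\sum_ik_i^2+\kappa\big|\mathbf p+\textstyle\sum_i\mathbf k_i\big|^2\ge\frac34\sum_i\big|\sum_jU_{ij}\mathbf k_j+\mathbf z_i\big|^2.$$

By Eq. (B3), the $i$th term on the right plus $U_{ii}^2k_i^2Q_i$ is at least $\frac34U_{ii}^2k_i^2$. Thus the left side of Eq. (B1), with $1+\frac43\kappa$ in place of $1-\delta$, is at least

$$\frac34\sum_i\Big(U_{ii}^2-1-\frac43\kappa\Big)k_i^2=-\frac34\sum_{i\ne j}U_{ji}^2k_i^2. \tag{B4}$$

Choose $U=\Omega D^{-1}$, where $D=\mathrm{diag}(k_i^2)$ and $\Omega=[D(1+\frac43\kappa\mathbf 1\mathbf 1^T)D]^{1/2}$. With $\Pi$ summed over all $N$ bosons, the rank-one resolvent formula gives

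$$\Omega_{ij}-D_{ij}=\frac{8\kappa}{3\pi}\int_0^\infty\frac{\omega^2k_i^2k_j^2\,d\omega}{(\omega^2+k_i^4)(\omega^2+k_j^4)(1+\Pi)}\in\Big[0,\frac43\kappa v_{ij}\Big]. \tag{B5}$$

Expression (B4) equals $-\frac34\sum_{i<j}\Omega_{ij}^2/v_{ij}$. We define $Y$ by writing this as $-\frac43\kappa^2\sum_{i<j} v_{ij}+Y$. Equation (B5) shows that $Y$ is nonnegative and increases when $\kappa$ grows or bosons are added.

It therefore suffices to prove Eq. (B2) for the full set. Insert $U_{ii}^2-1\ge2(U_{ii}-1)$ in Eq. (B4), and use

$$\mathrm{tr}(\Omega-D)=\frac1\pi\int\ln(1+\Pi),\qquad\frac3{2\pi}\int\Pi=\kappa\sum_ik_i^2,\qquad\frac3{4\pi}\int\Pi^2=\frac23\kappa^2\sum_{i,j}v_{ij}.$$

Finally, apply the bound with $\kappa'$ defined by $(1+\frac43\kappa')/\kappa'=(1-\delta)/\kappa$, and multiply by $\kappa/\kappa'$. This gives Eq. (B1).

## Appendix C: Lower bound

Fix a large constant $A$, and set

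$$J=\lceil A/\kappa\rceil,\qquad \delta=\kappa^{1/2},\qquad\epsilon=\kappa^{1/4},\qquad L=\kappa^{-2}.$$

We let $\kappa\to0$ first and $A\to\infty$ last. It suffices to consider states with finitely many bosons and compactly supported $G$.

### 1. Hard and soft bosons

Order the momenta as $k_1\ge k_2\ge\cdots$, counting missing ones as zero. Define a floor $c=\max(k_{J+1},q_0/\ell)$ in the open channel and $c=\max(k_J,q_0/\ell)$ in the closed channel. Call a boson hard if $k>c$, and soft otherwise.

Equation (1) implies

$$\kappa\int_KS_{\rm soft}F^2\le2\kappa\,\mathcal D_{\rm soft}+\frac{4\kappa}\pi\int_Kc\,G^2.$$

We may thus drop $\mathcal D_{\rm soft}$ and $-\kappa S_{\rm soft}$, at the price of replacing $\alpha$ by $\alpha'=\alpha+4\kappa c/\pi$.

The problem now splits into independent sectors. Each has a fixed soft configuration, with $N$ hard bosons in the open channel and $N-1$ in the closed channel. Either $N=J$ or $c=q_0/\ell$.

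Within a sector, $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ denote integrals against $F^2$ and $G^2$. We set $k_j=c$ beyond the last hard boson. Let $\mathcal D^w$ be the hard part of $\mathcal D$, with the weight $k_i^2$ reduced to $\min(k_i,k_3)^2$.

### 2. The two fastest bosons

For $N\ge2$, we claim that the sector energy without its $\alpha'$ term is at least

$$\frac\delta2\mathcal D^w+\Big\langle\frac{2\pi}3\kappa^2k_3^2\,[\mathcal L-o(1)]-(1+C\delta)\frac43\kappa^2\!\!\sum_{i<j,\;j\ge3}\!\!v_{ij}+(1-C\delta)\bar Y\Big\rangle, \tag{C1}$$

where $\mathcal L=\min[\ln(k_3/q_1),\ell^4]$ and $\bar Y=\min(Y,\ell c^2)$.

**Region $k_2\le Lk_3$.** The $i$th term of $\mathcal D$ dominates $k_i^2|Q_iF|^2$ after angular integration. We apply Eq. (B1), with $\mathbf p$ the soft momentum, and keep the fraction $\delta$ of $\mathcal D$. It remains to combine the $v_{12}$ term with the region $k_2>Lk_3$.

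Fix all bosons except the fastest two. Call the total momentum of the fixed bosons $\mathbf P'$, and choose units with $k_3=1$. Now $F$ depends on two momenta and $G$ on one. For $k_2>L$, the recoil term is

$$2\kappa\,\mathbf k_1\cdot\mathbf k_2+2\kappa\,\mathbf P'\cdot(\mathbf k_1+\mathbf k_2)+\kappa P'^2-\kappa\sum_{j=3}^Nk_j^2.$$

We subtract reserves $\kappa^{-1}F^2$ on $k_2>L$ and $CL^{-1}G^2$ on $k>L$. They pay for the last sum, which contributes at most $A+1$. They also pay for $\bar Y\le\ell$ and for the two bosons' share of $\mathcal D^w$ in this region.

Put $M=\kappa^{-4}\max(2L,|\mathbf P'|)$. Increasing $\Lambda$ lowers the energy and only rescales the trimer. We may therefore assume $\ln(k_3/q_1)\le\ell^4$ and $\ln(M/q_0)=\tilde O(1)$. In the $r_0$-model we use $\mathcal R\ge R(1-\kappa)k_1^2$, which changes $q_0$ by the harmless factor $1+\kappa$.

**Region $L<k_2\le M$.** Use Eq. (B1) for the pair alone, with $2\delta$ in place of $\delta$. Treat the cross terms with

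$$\delta k_i^2Q_i+2\kappa\,\mathbf P'\cdot\mathbf k_i\ge-\frac{4\kappa^2}{3\delta}P'^2,$$

which is Eq. (B3). This leaves $\delta\mathcal D$ and the potential

$$-(1+C\delta)\tfrac43\kappa^2v_{12}+\tfrac12\kappa P'^2-\kappa^{-1}. \tag{C2}$$

**Region $k_2>M$.** Drop $\kappa P'^2$ and minimize over $F$ pointwise. Then use

$$2G(\mathbf k)G(\mathbf q)\le G(\mathbf k)^2\frac{\varphi(q)}{\varphi(k)}+G(\mathbf q)^2\frac{\varphi(k)}{\varphi(q)}.$$

Including the regulator, the energy is at least $\int_{k>M}d\nu\,wG^2$. Up to the exponentially small $Rk_T^2$,

$$w=\rho(k)+\int_{q>M}d\nu\,q^2\Big[1-\frac{q^2+k^2\varphi(q)/\varphi(k)}{\Delta}\Big],$$

$$\Delta=k^2+q^2+2\kappa\,\mathbf k\cdot\mathbf q+2\kappa\,\mathbf P'\cdot(\mathbf k+\mathbf q)-\kappa^{-1}.$$

After averaging over $\hat{\mathbf q}$, the quantity $1/\Delta$ differs from the inverse denominator in Eq. (3) by at most

$$C\,\frac{\kappa|\mathbf P'|k+\kappa^2P'^2+\kappa^{-1}}{(k^2+q^2)^2}.$$

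Subtracting Eq. (3) therefore gives $\varphi w=\varphi w_M+O(\kappa^4M)$. For $k<M/\kappa$, this determines $w$. For larger $k$, Eq. (A1) gives $w\ge0$ if $\varphi\le1/2$, and $w\ge-\tilde O(\kappa^2M)$ otherwise. Thus $w$ exceeds a function of size $\tilde O(\kappa^2M)$ whose integral is $\mathcal U(M)+\tilde O(\kappa^3)$.

**Replacing the amplitudes by a constant.** Consider a window $r\le k_2\le r'$ with $2\le r'/r\le\kappa^{-C}$. Let $\bar G$ be the mean of $G$ on $r<k<2r$. Then

$$\int_{r\le k_2\le r'}k_2^2|F-\bar G|^2+\int_{k\ge r}\min(k,r')\,|G-\bar G|^2\le\tilde O(1)\,\mathcal D_{\rm window}. \tag{C3}$$

To see this, note that the two terms of $\mathcal D$ sum to at least $\frac12k_2^2|G(\mathbf k_1)-G(\mathbf k_2)|^2$. This bounds the variance of $G$ on each dyadic shell and the difference between adjacent shell means. There are $O(\ell)$ shells. Momenta above $r'$ are compared with the last shell, and $F$ is compared with $G(\mathbf k_2)$.

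Suppose first that $|\mathbf P'|\le2L$, and use the window $[1,M]$. After dropping $\kappa P'^2/2$, every remaining potential is $\tilde O(\kappa^2)$ times a weight in Eq. (C3). Replacing $F$ and $G$ by $\bar G$ costs $\tilde O(\kappa^2)(\epsilon\bar G^2+\mathcal D_{\rm window}/\epsilon)$. The reserves cost $O(\kappa^3)\bar G^2$. The total is

$$\frac{4\kappa^2}{3\pi}\Big[-\ln M+\ln\frac M{q_1}-o(1)\Big]\bar G^2=\frac{4\kappa^2}{3\pi}[\mathcal L-o(1)]\,\bar G^2. \tag{C4}$$

If instead $|\mathbf P'|>2L$, the potential (C2) exceeds $\kappa k_2^2/4$ on $L<k_2<|\mathbf P'|$. Use half of it in each of the windows $[1,2L]$ and $[|\mathbf P'|/2,M]$. In the second window it outweighs all negative terms, which are $\tilde O(\kappa^2)$. In the first it leaves $\zeta\kappa\bar G^2$, which exceeds Eq. (C4). The errors $\tilde O(\kappa)\mathcal D_{\rm window}$ are absorbed by $\delta\mathcal D$.

Finally, the same comparison gives $\iint|F-\bar G|^2\le C\mathcal D^w$, and the pair has total measure $2/\pi^2$. Replacing $\bar G$ by $F$ in Eq. (C4) proves Eq. (C1).

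### 3. Distribution of the hard momenta

Now set $c=1$. Write $X\simeq X'$ if $|\sqrt X-\sqrt{X'}|\le C\sqrt{\mathcal D^w}$. This implies $|X-X'|\le\epsilon X'+C\mathcal D^w/\epsilon$.

For any weight $u\ge0$ bounded by the weight in $\mathcal D^w$, the triangle inequality gives

$$\Big\langle\sum_iu(K\setminus\mathbf k_i,\mathbf k_i)\Big\rangle\simeq\Big\langle\int d\nu(\mathbf k)\,u(K,\mathbf k)\Big\rangle'.$$

Let $1\le p\le2$, $2\le j\le N$, and $m_j=\langle k_j^p\rangle$. We choose in turn $u=1$, $k_j^p\,1_{k>k_j}$, $k^p\,1_{k<k_j}$ and $v(k,k_j)1_{k>k_j}$. This yields

$$N\langle1\rangle\simeq\tfrac2\pi\langle1\rangle',\qquad j\,m_{j+1}\simeq\tfrac2\pi\langle k_j^{p-1}\rangle',$$

$$(p-1)\sum_{i=j+1}^Nm_i\simeq\tfrac2\pi\langle k_j^{p-1}-1\rangle',\qquad\sum_{i\le j}\langle v_{i,j+1}\rangle\simeq\tfrac12\langle k_j\rangle'. \tag{C5}$$

Define $T_j=N\langle1\rangle+(p-1)\sum_{i=j+1}^Nm_i$. The first three relations give $jm_{j+1}\simeq T_j$, so

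$$\Big[1-\frac{p-1+O(\epsilon)}{j}\Big]T_j=T_{j+1}+O\Big(\frac{\mathcal D^w}{j\epsilon}\Big).$$

The bracket is positive because $j\ge2$. Iterating down from $T_N=N\langle1\rangle$ gives

$$m_{j+1}=\frac{N!\,\Gamma(j+1-p)}{j!\,\Gamma(N+1-p)}\Big[\langle1\rangle+\tilde O\Big(\epsilon\langle1\rangle+\frac{\mathcal D^w}{N\epsilon}\Big)\Big]. \tag{C6}$$

### 4. Collecting the terms

Let $H_n$ denote the harmonic numbers. By Eqs. (C5) and (C6), the pair sum in Eq. (C1) contributes $-\frac\pi3\kappa^2N(N-1)[H_{N-2}+o(1)]\langle1\rangle$.

For the logarithm, use

$$\mathcal L\ge\min[\ln(c/q_1),\ell]+\ell^3\big[1-(k_3/c)^{-1/\ell^3}\big].$$

Apply Eq. (C6) at $p=2$ and $p=2-\ell^{-3}$. The last term contributes $+\frac\pi3\kappa^2N(N-1)[H_{N-2}+o(1)]\langle1\rangle$, so the harmonic numbers cancel.

The $\alpha'$ term follows from the first relation in Eq. (C5). All errors proportional to $\mathcal D^w$ have coefficient $\tilde O(\kappa/\epsilon)\ll\delta$. Restoring $c$, the sector energy is at least

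$$\frac\delta4\mathcal D^w+(1-C\delta)\langle\bar Y\rangle+\Big\{\frac\pi3\kappa^2N(N-1)c^2\Big[\min\Big(\ln\frac c{q_1},\ell\Big)-o(1)\Big]-\frac\pi2\alpha'Nc\,[1+o(1)]\Big\}\langle1\rangle. \tag{C7}$$

For $N\le1$, this follows directly from Eq. (B1) and the first relation in Eq. (C5).

If $c=q_0/\ell$, then $\kappa Nc=o(q_0)$, and Eq. (C7) is at least $-o(q_0^2)\langle1\rangle$. These are the only sectors present when there are at most $J$ excitations, as used in Sec. V A.

In all other sectors $N=J$, and we set $\lambda=\pi Jc/2$. We show that the first two terms of Eq. (C7) supply $[Y_c-o(c^2)]\langle1\rangle$.

If $\mathcal D^w>\kappa^{-3/5}c^2\langle1\rangle$, the first term alone suffices, since $Y_c=O(c^2)$ at fixed $A$. Otherwise the errors in Eq. (C6) vanish. Its $p=1$ and $p=2$ cases then show that $k_{\lceil yJ\rceil}/c\to1/y$ in probability, for each $0<y<1$. Apply Eq. (B2) to the bosons of rank above $y_0J$. The subtracted sum is $o(c^2)$ in probability, and $\Pi_I$ converges to the $\Pi$ of Eq. (6) with $c<k<c/y_0$. Fatou's lemma, followed by $y_0\to0$, gives $Y_c$.

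We have thus recovered Eq. (7), minus $\alpha'\lambda$, with the logarithm capped at $\ell$. When the cap is active, the energy is positive. Moreover, $c/b=O(1/A)$ and $(\alpha'-\alpha)\lambda=O(b^2/A)$. Letting $A\to\infty$ proves Eq. (11).

## Appendix D: Upper bound

Take $c=\kappa^2q_0$ and $M=q_0e^{\ell^2}$. Terms of order $\kappa^{-C}(q_0/M)^{1/2}q_0^2$ are then negligible. We leave the modes below $c$ empty, which costs $(2/\pi)c\int G^2=o(q_0^2)$.

On $c<k\le M$, define $(\hat a_{\mathbf k}F)(K)=F(K\cup\mathbf k)$ and $\beta_{\mathbf k}=\hat a_{\mathbf k}-\sqrt\lambda$. Let $\Psi_0$ be the normalized Gaussian ground state of

$$\int d\nu\,k^2\beta_{\mathbf k}^\dagger\beta_{\mathbf k}+\kappa\lambda:\!\Big|\int d\nu\,\mathbf k\,(\beta_{\mathbf k}+\beta_{\mathbf k}^\dagger)\Big|^2\!:.$$

Its energy is Eq. (6). The resolvent formula behind Eq. (B5) shows that $\langle\beta\beta\rangle$ and $\langle\beta^\dagger\beta\rangle$ equal $\hat{\mathbf k}\cdot\hat{\mathbf q}$ times radial functions bounded by $C\kappa\lambda$. The cubic part of $P^2-S$ has zero mean. So does the quartic part, because $(\hat{\mathbf k}\cdot\hat{\mathbf q})^3$ averages to zero.

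Wick's theorem also gives, for fixed $j$,

$$\|\hat a_{\mathbf q_1}\cdots\hat a_{\mathbf q_j}\Psi_0\|\le(C\lambda)^{j/2},\qquad\|\mathbf P\Psi_0\|^2\le C\lambda M. \tag{D1}$$

For $k>M$, put

$$\tau(\mathbf k,\mathbf q)=-\frac{2\kappa\,\mathbf k\cdot\mathbf q}{k^2+q^2},\qquad B_{\mathbf k}=\int_{c<q\le M}d\nu\,\tau\,\beta_{\mathbf q}.$$

Then $\int d\nu\,\tau^2\le C\kappa^2M/k^2$ and $\int d\nu\,|\tau|=\tilde O(\kappa/k)$. We choose the following amplitudes, and set all others to zero.

| Bosons above $M$ | $F$ | $G$ |
|---|---|---|
| none | $\Psi_0$ | $\sqrt\lambda\,\Psi_0$ |
| $\mathbf k$ | $\sqrt\lambda\,(1+\sqrt\lambda B_{\mathbf k}^\dagger)\Psi_0$ | $\lambda\varphi(k)\Psi_0$ |
| $\mathbf k,\mathbf k'$ | $\lambda F_T(\mathbf k,\mathbf k')\Psi_0$ | $0$ |

**One fast boson.** Its own term in $\mathcal D$ gives $\lambda^2\iint k^2\tau^2$. The terms of the slow bosons involve

$$\hat a_{\mathbf q}F-G=\lambda(\tau+1-\varphi)\Psi_0+\sqrt\lambda\,\beta_{\mathbf q}\Psi_0+\lambda B_{\mathbf k}^\dagger\hat a_{\mathbf q}\Psi_0.$$

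The first piece gives $\lambda^2\iint q^2\tau^2+\tilde O(\kappa^4\lambda^2)$. The other two are negligible. This follows from Eq. (D1), the bounds on $\tau$, the weight $\int_{k>M}d\nu=2/\pi M$, and

$$\int d\nu\,q^2\|\beta_{\mathbf q}\Psi_0\|^2\le\kappa\,\big|\langle P^2-S\rangle_{\Psi_0}\big|\le C\kappa\lambda^2\ln^2(M/c).$$

The first inequality holds because Eq. (6) is negative. The estimate behind the second also makes the recoil among the slow bosons negligible in this sector.

For the recoil between fast and slow bosons, commute $B_{\mathbf k}$ through $\mathbf P$. The commutator gives $4\kappa\lambda^2\iint\tau\,\mathbf k\cdot\mathbf q$. The remaining terms are odd in $\mathbf k$ or negligible by Eq. (D1). The total is

$$\lambda^2\iint\big[(k^2+q^2)\tau^2+4\kappa\tau\,\mathbf k\cdot\mathbf q\big]=-\frac43\kappa^2\lambda^2\iint_{c<q\le M<k}v(k,q).$$

**Two fast bosons.** Their terms in $\mathcal D$ and their mutual recoil combine with the regulator on $\varphi$ to give $\lambda^2\mathcal U(M)$. The terms involving slow bosons are $O(\lambda^3/M)$. In every sector, the regulator on slow bosons is exponentially small because $M/\Lambda$ is.

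The norm is $1+o(1)$, while $\int FG=\sqrt\lambda\,[1+o(1)]$ and $\int G^2=\lambda\,[1+o(1)]$. Since $\chi$ is increasing, the energies above sum to at most Eq. (7) plus $o(q_0^2)$. Here $c/b\to0$, so Eq. (10) follows.
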